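# FIFO, RANDOM and the classification of maximally stable matching policies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bušić, Gupta and Mairesse proved that Match the Longest has maximal stability region in the bipartite matching model, and asked whether FIFO and RANDOM do. We prove that they do, for every graph and every joint arrival law. Both belong to a large class of *fair* policies. Every fair policy is maximal, attains the best possible exponential decay rate of the stationary buffer size, and keeps the buffer tight under stationary ergodic arrivals. For FIFO we give an explicit heavy-traffic bound of optimal order. We characterize the graphs on which every policy is maximal, and decide maximality for every monotone queue-length rule on every graph. We also prove a conjecture of Moyal and Perry on non-bipartite graphs.

## 1. Model, known results and new results

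### 1.1 The model

We use the model of [1], which extends that of [2]. Let $G=(C,S,E)$ be a finite connected bipartite graph of customer classes and server classes. Put $d=|C|$, and let $\Gamma(U)$ be the neighbourhood of a set $U$. We exclude complete bipartite graphs, on which nobody waits.

At step $t=1,2,\dots$ a pair $(c_t,s_t)\in C\times S$ arrives. Its law is $\mu$, whose marginals $\mu_C,\mu_S$ have full support. The pairs are i.i.d. unless stated otherwise.

An arriving item that finds compatible waiting items must leave with one of them. If neither arriving item finds one, the two leave together when they are compatible. Unmatched arrivals join the buffer. The state is the pair of lists of waiting customers and waiting servers, in order of arrival. A *policy* chooses partners using the state, the arriving pair, and fresh randomness independent of the arrival sequence. The standard examples are:

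- ML: choose a longest compatible queue.
- FIFO: choose the oldest compatible item.
- LIFO: choose the youngest compatible item.
- RANDOM: choose uniformly among compatible waiting items.

A policy that specifies only a class takes the oldest item of that class.

Let $X_t(c)$ be the number of class-$c$ customers waiting after step $t$, and let $X_t(U)=\sum_{c\in U}X_t(c)$. Then $Q_t=X_t(C)$ is also the number of waiting servers.

The model is *stable* if it has a unique stationary law $\pi$ and this law attracts every initial law in the Cesàro sense. By [1], stability requires
$$
\mu_C(U)<\mu_S(\Gamma(U)),\qquad \mu_S(U')<\mu_C(\Gamma(U')) \tag{NCond}
$$
for all nonempty proper subsets $U\subset C$ and $U'\subset S$. A policy is *maximal* on $G$ if (NCond) is also sufficient.

### 1.2 Previous results

The main theorem of [1] is that ML is maximal on every graph. That paper also shows that Match the Shortest and a priority policy are not maximal on the six-vertex path. It gives a sufficient condition on $G$ for all policies to be maximal, namely that all nonzero facets are saturated. It leaves FIFO and RANDOM open.

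FIFO is stable under (NCond) when $\mu=\mu_C\otimes\mu_S$, by Adan and Weiss [3] and Adan, Bušić, Mairesse and Weiss [4]. Moyal, Bušić and Mairesse [6] proved that it is maximal in the non-bipartite model of Mairesse and Moyal [5]. These results rest on product-form stationary laws. For general bipartite inputs, including stationary ergodic ones, [7] constructs stationary states under additional sufficient conditions.

In the non-bipartite model, Jonckheere, Moyal, Ramírez and Soprano-Loto [8] proved maximality of generalized max-weight policies. They also obtained an exponential Lyapunov function with a small exponent, and bounds on the mean. Mathieu [10] and Nguyen and Bušić [11] construct maximal policies of max-weight type on hypergraphs. Random order of service is known to be maximal in a related symmetric redundancy system [12].

Moyal and Perry [9] conjectured that the only connected non-bipartite graphs on which all policies are maximal are the complete multipartite ("separable") ones. They proved this outside a class of graphs whose shortest odd cycle has length at least seven.

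To my knowledge, the two questions of [1] for general $\mu$ and the conjecture of [9] have remained open.

### 1.3 New results

For integers $M>K\ge1$, call step $t$ a *$(K,M)$-overtaking* if the arriving server takes a waiting customer of a class $e$ with $X_{t-1}(e)\le K$, although some compatible class $c$ has $X_{t-1}(c)\ge M$. Let $N_{K,M}(I)$ count such steps in an interval $I$.

**Definition.** A policy is *fair* if, for all $K$ and $\varepsilon>0$, there is an integer $T\ge 1$ such that
$$
\lim_{M\to\infty}\ \sup\ \mathbb P\bigl(N_{K,M}((0,T])>\varepsilon T\bigr)=0 .
$$
The supremum is over initial states and deterministic arrival sequences.

Fairness does not involve $\mu$. It constrains only the choices made by servers, so customers may choose arbitrarily. Lemma 1 shows that **ML, FIFO and RANDOM are fair**.

Let $\mathcal U=\{U\subset C:U\ne\emptyset,\ \Gamma(U)\ne S\}$, and put
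$$
p_U=\mu\bigl(U\times\Gamma(U)^c\bigr),\qquad q_U=\mu\bigl(U^c\times\Gamma(U)\bigr),
$$
$$
\delta=\min_{U\in\mathcal U}(q_U-p_U),\qquad \rho=\max_{U\in\mathcal U}\frac{p_U}{q_U}.
$$
Since $q_U-p_U=\mu_S(\Gamma(U))-\mu_C(U)$, condition (NCond) gives $\delta>0$ and $\rho<1$. We read $1/0$ as $\infty$.

**Theorem A.** Assume (NCond).

1. Every fair policy is stable, and the time to empty the buffer has an exponential moment. For every $1<z<1/\rho$ there are $B<\infty$ and $\kappa<1$ such that, from every initial state,
$$\mathbb E z^{Q_n}\le B\,(1+\kappa^n z^{Q_0}). \tag{1}$$
Moreover,
$$\lim_{r\to\infty}\pi(Q\ge r)^{1/r}=\rho .$$
2. This rate is optimal. Every stable policy satisfies $\pi(Q=0)>0$ and $\pi(Q\ge r)\ge\pi(Q=0)\,\delta\rho^r$ for all integers $r\ge1$.
3. If the arrivals are only stationary and ergodic, with one-step law $\mu$, then under every fair policy and from every initial state the laws of $Q_n$ are tight.

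The constant in (1) depends on the policy. For FIFO we have an explicit estimate. Put $\lambda=\min_c\mu_C(c)$.

**Theorem B.** Assume (NCond), and let servers choose by FIFO. Then for all $h\ge0$,
$$
\pi(Q>h)\le 2^{d+2}e^{-\lambda^4\delta h/72},\qquad\text{and}\qquad \mathbb E_\pi Q\le\frac{72(d+3)}{\lambda^4\delta}.
$$
The order $1/\delta$ is optimal. If $\delta$ is attained at a set $U$ with $p_U\ge p_0>0$, and $\delta$ is small enough in terms of $p_0$, then every stable policy has $\mathbb E_\pi Q\ge c(p_0)/\delta$, where $c(p_0)>0$.

For the converse results we need two definitions.

A *bad path* is a path $v_1v_2\dots v_6$ on distinct vertices such that $v_1v_4$, $v_1v_6$ and $v_3v_6$ are not edges. Its only possible chord is $v_2v_5$.

A *monotone rule* chooses among the nonempty compatible queues with probabilities that depend only on their lengths, not on their labels. The probability of choosing a given queue must not increase when another queue is lengthened or added. Customers and servers use the same rule. Let $\psi(k,m)$ be the probability of choosing the first of exactly two queues, of lengths $k$ and $m$.

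**Theorem C.**

1. If $G$ has no bad path, every policy is maximal on $G$. Indeed, every policy satisfies the conclusions of Theorem A.
2. If $G$ has a bad path, LIFO is not maximal on $G$, and a monotone rule is maximal on $G$ if and only if
$$\lim_{m\to\infty}\psi(k,m)=0\quad\text{for every }k\ge 1. \tag{2}$$
In each of these non-maximal cases, $Q_n$ grows linearly for some product law $\mu$ satisfying (NCond).

For example, choose a queue with probability proportional to $f(\text{length})$, where $f$ is positive and nondecreasing. This rule is maximal exactly when $f$ is unbounded or $G$ has no bad path. Part 1 strictly extends the saturated-facet criterion of [1], as the tree with three legs of length two shows.

**Theorem D.** In the non-bipartite model (Section 6), Theorems A and B remain true. On every connected non-bipartite graph that is not complete multipartite, some priority policy is not maximal. Hence the Moyal–Perry conjecture holds.

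## 2. Preliminaries

Put
$$\xi_U(t)=\mathbf 1\{c_t\in U\}-\mathbf 1\{s_t\in\Gamma(U)\},\qquad Z_U(I)=\sum_{t\in I}\xi_U(t).$$
The variable $\xi_U(t)$ equals $1$ with probability $p_U$ and $-1$ with probability $q_U$. Say that step $t$ *diverts from $U$* if $s_t\in\Gamma(U)$ and this server takes a waiting customer whose class is outside $U$. The following facts hold for every policy.

**(F1)** Each $X_t(U)$ changes by at most one per step. Every nonempty set of simultaneously present customer classes belongs to $\mathcal U$, because some server is waiting and is compatible with none of them.

**(F2)** We always have $X_t(U)\le X_{t-1}(U)+\xi_U(t)+1$. If all classes of $U$ are present at time $t-1$ and step $t$ does not divert from $U$, then $X_t(U)\le X_{t-1}(U)+\xi_U(t)$.

**(F3)** We have $X_n(U)\ge Z_U((0,n])-Q_0$, because each departure from $U$ uses a server from $\Gamma(U)$.

**Lemma 1.** A policy is fair if its servers choose by ML, RANDOM, FIFO, or a monotone rule satisfying (2).

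*Proof.* The probability that a given step is a $(K,M)$-overtaking is zero for ML. It is at most $dK/M$ for RANDOM, and at most $d\max_{k\le K}\psi(k,M)$ for a monotone rule. In these cases take $T=1$.

For FIFO, consider $T\le M$ consecutive steps and fix a class $e$. Let $t$ be the first overtaking among these steps that serves class $e$. Just before step $t$, at most $K$ customers of class $e$ are waiting.

A customer served in an overtaking is older than at least $M$ other waiting customers. A customer who arrives at step $t$ or later has fewer than $M$ successors by the end of the window. Hence only the at most $K$ customers already waiting can be served in class-$e$ overtakings in this window. There are therefore at most $dK$ overtakings in all. Take $T\ge dK/\varepsilon$. ∎

**Lemma 2.** Let the policy be fair. For all $K$, $R>1$ and $\varepsilon>0$ there are $M>K$ and $B'<\infty$ such that, for every initial state and every interval $I$ of steps,
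$$\mathbb E\bigl[R^{N_{K,M}(I)}\mid\text{all arrivals}\bigr]\le B'e^{\varepsilon|I|}.$$

*Proof.* Take $T$ from the definition of fairness, applied with $\varepsilon/(2\log R)$. For a block of $T$ steps, uniformly in its starting state and arrivals,
$$\mathbb E R^{N_{K,M}}\le e^{\varepsilon T/2}+R^T\,o(1)\qquad(M\to\infty).$$
This is at most $e^{\varepsilon T}$ for large $M$. Given the arrivals, the state is a time-inhomogeneous Markov chain. Cover $I$ by $\lceil |I|/T\rceil$ consecutive blocks and condition successively. This gives the claim with $B'=e^{\varepsilon T}$. ∎

The next lemma and its proof come from [1, §4].

**Lemma 3.** Under (NCond), for every policy, the empty state is accessible from every state.

*Proof.* Draw an arc $c\to s$ when $cs\in E$, and an arc $s\to c$ when $\mu(c,s)>0$. In a nonempty state, choose a server class $s^1$ compatible with a waiting customer. The set $A$ of customer classes reachable from $s^1$ is nonempty. Every possible arrival with server in $\Gamma(A)$ has its customer in $A$, so $\mu_S(\Gamma(A))\le\mu_C(A)$. Thus $A=C$.

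Take a path $s^1\to c^1\to s^2\to\dots\to c^k$, stopped at its first customer class compatible with a waiting server. Let the pairs $(c^i,s^i)$ arrive in order. Each $s^i$ finds a waiting partner: for $i>1$, the customer $c^{i-1}$ has just joined the buffer. So the waiting servers are unchanged until $c^k$ takes one, and $Q$ then drops by one. Repeat. ∎

## 3. Proof of Theorem A

We construct a piecewise linear Lyapunov function; see [13] for this general method. Over blocks of steps it satisfies a pathwise Lindley inequality, which we unfold backwards as in Loynes [14].

### 3.1 A pathwise inequality

Fix an integer $L\ge1$ and reals $z>1$, $\varepsilon>0$. Set $\theta_{d+1}=0$. For $k=d,d-1,\dots,1$, in this order:

- put $K_k=\theta_{k+1}+2L$;
- take $M_k>K_k$ from Lemma 2, with parameters $K_k$, $R=z^d$ and $\varepsilon$;
- put $\theta_k=M_k+2L$.

Let $N(I)=\sum_{k=1}^dN_{K_k,M_k}(I)$. Since $z^{N}\le\sum_k z^{dN_{K_k,M_k}}$, there is a constant $B_0$ with
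$$\mathbb E\bigl[z^{N(I)}\mid\text{all arrivals}\bigr]\le B_0e^{\varepsilon|I|}. \tag{3}$$
Put $b_0=0$ and $b_k=\theta_1+\dots+\theta_k$, and define
$$V_t=\max_{U\subseteq C}\bigl(X_t(U)-b_{|U|}\bigr),\qquad \eta(I)=\max_{U\in\mathcal U}Z_U(I).$$
Then $V_t\ge0$ and $Q_t-b_d\le V_t\le Q_t$.

**Lemma 4.** For $I=(m,m+L]$,
$$V_{m+L}\le\bigl(V_m+\eta(I)+N(I)\bigr)^+ .$$

*Proof.* Let $U$ attain the maximum at time $m+L$. If $U=\emptyset$, then $V_{m+L}=0$. Otherwise put $k=|U|$. Both $V_t$ and $X_t(U)$ change by at most one per step, so
$$X_t(U)-b_k\ge V_t-2L\qquad(m\le t\le m+L).$$
Bound $V_t$ from below using the sets $U\setminus\{c\}$ and $U\cup\{e\}$. At all these times we obtain
$$X_t(c)\ge\theta_k-2L=M_k\quad(c\in U),\qquad X_t(e)\le\theta_{k+1}+2L=K_k\quad(e\notin U).$$
Thus all classes of $U$ are present throughout, and $U\in\mathcal U$. Every step of $I$ that diverts from $U$ is a $(K_k,M_k)$-overtaking. By (F2),
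$$V_{m+L}\le X_m(U)-b_k+Z_U(I)+N(I)\le V_m+\eta(I)+N(I).\qquad∎$$

Fix $n$ and let $J=\lfloor n/L\rfloor$. Number the blocks backwards, as $I_j=(n-jL,\,n-(j-1)L]$. Put
$$D_0=0,\qquad D_j=\sum_{i=1}^j\bigl(\eta(I_i)+N(I_i)\bigr).$$
Iterating Lemma 4 and using $V_{n-JL}\le Q_0+L$ gives
$$Q_n\le b_d+\max\{D_0,\dots,D_{J-1},\ Q_0+L+D_J\}. \tag{4}$$

### 3.2 Exponential moments and stability

Let $1<z<1/\rho$. For $U\in\mathcal U$,
$$\mathbb Ez^{\xi_U}=1+(z-1)(p_U-q_U/z)<1 .$$
Choose $L$ so that $\sum_{U\in\mathcal U}(\mathbb Ez^{\xi_U})^L\le1/4$. Then apply §3.1 with $\varepsilon=(\log2)/L$.

The variables $\eta(I_i)$ are independent functions of the arrivals, and $\mathbb Ez^{\eta(I_i)}\le1/4$. Conditioning on the arrivals and using (3),
$$\mathbb Ez^{D_j}\le B_0\,2^j\,4^{-j}.$$
By (4),
$$\mathbb Ez^{Q_n}\le B_0z^{b_d}\bigl(2+2^{-J}z^{Q_0+L}\bigr).$$
This proves (1), with $\kappa=2^{-1/L}$.

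Let $\tau=\min\{n\ge1:Q_n=0\}$. By (1) and Fatou's lemma, $\liminf Q_n<\infty$ almost surely. Each set $\{Q\le r\}$ of states is finite, so some state is visited infinitely often. Lemma 3 then gives $\tau<\infty$ almost surely.

Let $F=z^Q$, and let $\bar P$ be the transition kernel killed on entering the empty state. Applying (1) twice gives, for every state $w$,
$$\bar P^{\,n+m}F(w)\le B\,\mathbb P_w(\tau>n)+2B^2\kappa^mF(w).$$
Choose $m$ with $2B^2\kappa^m\le1/4$. The first term is at most $F(w)/4$ whenever $F(w)\ge4B$. For large $n$ this also holds for the finitely many other states. Hence $\bar P^{\,n+m}F\le F/2$, and
$$\mathbb P_w\bigl(\tau>j(n+m)\bigr)\le2^{-j}F(w).$$
So $\tau$ has an exponential moment. The empty state is positive recurrent and is reached almost surely from every state, which proves stability.

By (1), Cesàro convergence and truncation, $\mathbb E_\pi z^Q\le B$. Letting $z\uparrow1/\rho$ gives $\limsup_r\pi(Q\ge r)^{1/r}\le\rho$. Part 2 supplies the matching lower bound.

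### 3.3 Optimality

Take any stable policy. Lemma 3 gives $\pi(Q=0)>0$. We may assume $\rho>0$. Let $U$ attain $\rho$, and start from the empty state.

Consider the event that the walk $Z_U((0,n])$ has first step $+1$ and reaches $r$ before returning to $0$. By the gambler's ruin formula, its probability is
$$p_U\,\frac{\rho^{-1}-1}{\rho^{-r}-1}\ge(q_U-p_U)\rho^r\ge\delta\rho^r .$$
On this event, (F3) shows that $Q$ reaches $r$ before time $\tau$. Therefore
$$\pi(Q\ge r)=\pi(Q=0)\;\mathbb E\sum_{n<\tau}\mathbf 1\{Q_n\ge r\}\ge\pi(Q=0)\,\delta\rho^r .$$

### 3.4 Stationary ergodic arrivals

Extend the arrivals to a two-sided stationary sequence, and fix $\alpha>0$. By the $L^1$ ergodic theorem we can choose $L$ with
$$\mathbb E\bigl(\eta((0,L])/L+\delta\bigr)^+\le\alpha\delta/2 .$$
For each $n$, the sequence $Y_j=(\eta(I_j)/L+\delta)^+$, $j\ge1$, is stationary. The maximal ergodic inequality requires only stationarity, and gives
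$$\mathbb P\Bigl(\sup_{j\ge1}\frac1j\sum_{i\le j}Y_i>\frac\delta2\Bigr)\le\alpha .$$
Outside this event, $\sum_{i\le j}\eta(I_i)\le-\delta Lj/2$ for every $j$.

Apply §3.1 with $z=\exp(1)$ and $\varepsilon=\delta/4$. By (3), (4), Markov's inequality and a union bound,
$$\mathbb P(Q_n>Q_0+L+b_d+r)\le\alpha+B_0e^{-r}\sum_{j\ge0}e^{-\delta Lj/4}.$$
For large $r$ this is at most $2\alpha$, uniformly in $n$. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

### 4.1 The upper bound

Start from the empty state and fix $n$. We prove the tail bound for $Q_n$. Theorem A transfers it to $\pi$, and integration gives the bound on the mean.

Put $\varepsilon=\lambda^2/12$. We may assume $h\ge1/\varepsilon$, since otherwise the claimed bound exceeds one.

**A good event.** Consider the at most $2^{d+1}$ sequences $f(t)=\xi_U(t)$ for $U\in\mathcal U$ and $f(t)=\mathbf 1\{c_t=c\}$ for $c\in C$. Let $\mathcal G$ be the event that all of them satisfy
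$$\Bigl|\sum_{i=t+1}^n(f(i)-\mathbb Ef)\Bigr|\le\varepsilon\bigl(h+\delta(n-t)\bigr)\qquad(0\le t\le n).$$
Let $W_k$ be a centred random walk with steps in an interval of length two. By Hoeffding's lemma, $\exp(2bW_k-2b^2k)$ is a supermartingale. Hence $\mathbb P(\exists k:W_k\ge a+bk)\le e^{-2ab}$ for $a,b>0$. It follows that
$$\mathbb P(\mathcal G^c)\le2^{d+2}e^{-2\varepsilon^2\delta h}=2^{d+2}e^{-\lambda^4\delta h/72}.$$
It remains to show that $Q_n\le h$ on $\mathcal G$.

**A concave barrier.** Write $\lambda_c=\mu_C(c)$ and $\varphi(U)=\mu_C(U)(2-\mu_C(U))$. The function $\varphi$ is strictly increasing under inclusion, and $\varphi(C)=1$. Let $h^*$ be the least number $\ge h$ such that $g(t)=h^*+\delta(n-t)$ satisfies
$$X_t(U)\le g(t)\varphi(U)\qquad(0\le t\le n,\ U\subseteq C). \tag{5}$$
If $h^*=h$, we are done.

Suppose that $\mathcal G$ holds and $h^*>h$. Then equality holds in (5) for some $t\ge1$ and some nonempty $U$. Applying (5) to the sets $U\setminus\{c\}$ shows that all classes of $U$ are present at time $t$. So $U\in\mathcal U$. On $\mathcal G$ we also have
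$$\Bigl|\sum_{i=m+1}^{m'}(f(i)-\mathbb Ef)\Bigr|\le2\varepsilon g(m)\qquad(0\le m\le m'\le n). \tag{6}$$

Let $u<t$ be the last time such that either some class of $U$ is absent at time $u$, or step $u+1$ diverts from $U$. Such a time exists because the system starts empty. Write $\bar g=g(u)$. By (F2) and (6),
$$g(t)\varphi(U)=X_t(U)\le X_u(U)+1-\delta(t-u)+2\varepsilon\bar g .$$
Since $\varphi\le1$ and $\varepsilon\bar g\ge1$, this yields $X_u(U)\ge\bar g\,(\varphi(U)-3\varepsilon)$.

Compare this with (5) at time $u$, for the sets $U\setminus\{c\}$ and $U\cup\{e\}$. With $a=\mu_C(U)$, we get
$$
\begin{aligned}
X_u(c)&\ge\bar g\,\bigl[\lambda_c(2-2a)+\lambda_c^2-3\varepsilon\bigr]&&(c\in U),\\
X_u(e)&\le\bar g\,\bigl[\lambda_e(2-2a)-\lambda_e^2+3\varepsilon\bigr]&&(e\notin U).
\end{aligned}
$$
The first lower bound is positive, so no class of $U$ is absent at time $u$. Thus step $u+1$ diverts. Its server is compatible with some $c\in U$ and takes a customer of some class $e\notin U$. For these two classes,
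$$\frac{X_u(c)}{\lambda_c}-\frac{X_u(e)}{\lambda_e}\ge\Bigl(2\lambda-\frac{6\varepsilon}\lambda\Bigr)\bar g=\frac32\lambda\bar g . \tag{7}$$

**Using FIFO.** Suppose the customer taken at step $u+1$ arrived at step $m+1\le u$. While this customer waits, no compatible server waits, and no younger customer of class $e$ can be served. Hence every class-$e$ arrival in $(m,u]$ is still waiting at time $u$. On the other hand, every class-$c$ customer waiting at time $u$ is younger than this customer, and so arrived in $(m,u]$. By (6),
$$\frac{X_u(e)}{\lambda_e}\ge u-m-\frac{2\varepsilon g(m)}\lambda,\qquad \frac{X_u(c)}{\lambda_c}\le u-m+\frac{2\varepsilon g(m)}\lambda . \tag{8}$$
By (5), $X_u(e)/\lambda_e\le2\bar g$. Since $\delta\le1$ and $2\varepsilon/\lambda\le1/4$, the first inequality in (8) gives
$$g(m)\le\bar g+u-m\le3\bar g+g(m)/4 .$$
So $g(m)\le4\bar g$. Now (8) bounds the left side of (7) by $16\varepsilon\bar g/\lambda=\frac43\lambda\bar g$. This contradicts (7).

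### 4.2 The lower bound

Run any stable policy in stationarity, and put $k=\lceil\delta^{-2}\rceil$. By (F3),
$$2\,\mathbb E_\pi Q\ge\mathbb E\,Z_U((0,k])^+ .$$
The sum $Z_U((0,k])$ has mean $-\delta k\ge-2/\delta$. Its steps are bounded and have variance $p_U+q_U-\delta^2\ge2p_0$. By the Berry–Esseen theorem, for small $\delta$ it exceeds its mean by $3\sqrt k\ge3/\delta$ with probability at least some $c'(p_0)>0$. Hence $\mathbb E_\pi Q\ge c'(p_0)/(2\delta)$. ∎

## 5. Proof of Theorem C

### 5.1 Graphs without a bad path

**Lemma 5.** If $G$ has no bad path, then on at least one side of $G$ any two vertices have a common neighbour.

*Proof.* Suppose two customer classes have no common neighbour. By connectedness, some customer classes $x,y$ are at distance exactly four, along a path $x\,a\,m\,b\,y$. We show that $m$ is adjacent to every server class.

If not, some server class $w$ is at distance exactly three from $m$, along a path $w\,e\,f\,m$. If $w$ were adjacent to $x$, then $w\,x\,a\,m\,b\,y$ would be a bad path. So $w$ is not adjacent to $x$, and likewise not to $y$.

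The vertex $f$ is not adjacent to both $x$ and $y$. By symmetry, suppose it is not adjacent to $x$. Then $w\,e\,f\,m\,a\,x$ is a bad path, a contradiction. ∎

We may exchange the two sides without changing $\rho$. Indeed,
$$\rho=\max\frac{\mu(U\times U')}{\mu\bigl((C\setminus U)\times(S\setminus U')\bigr)},$$
where the maximum is over nonempty $U\subset C$ and $U'\subset S$ with no edge between them. This holds because, for fixed $U$, the ratio is largest at $U'=\Gamma(U)^c$.

So assume that any two server classes have a common neighbour. We claim that **two simultaneously present customer classes with a common neighbour have the same neighbourhood.**

Let $c,c'$ be present, with common neighbour $s'$, and suppose $s$ is adjacent to $c$ but not to $c'$. Let $s''$ be the class of a waiting server. It is adjacent to neither $c$ nor $c'$. Let $c''$ be a common neighbour of $s$ and $s''$. Then $c'\,s'\,c\,s\,c''\,s''$ is a bad path. This proves the claim.

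Group together the customer classes with equal neighbourhoods, and treat each group as one coordinate of $X_t$ in §3.1. If $U$ is a nonempty union of present groups, then $U\in\mathcal U$, and by the claim the next step cannot divert from $U$. Lemma 4 therefore holds with $N=0$ for every policy, taking for instance $M_k=K_k+1$. Fairness was used in Section 3 only to obtain (3), which is now trivial. This proves part 1.

### 5.2 Graphs with a bad path

A monotone rule satisfying (2) is maximal by Lemma 1 and Theorem A. It remains to prove the instability statements. The choice of a six-vertex path is suggested by the example in [1, §6].

**Weights.** Let $v_1\dots v_6$ be a bad path, with $v_1\in C$. Give its vertices the weights
$$1,\ -1,\ 0,\ 0,\ -1,\ 1, \tag{9}$$
and give every other vertex weight $-2$. The weight of an edge is the sum of the weights of its ends.

The *tight* edges $v_1v_2$, $v_3v_4$, $v_5v_6$ have weight zero. All other edges have weight in $[-4,-1]$. Call a match along one of these other edges *wasteful*.

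**The arrival law.** For $0<\varepsilon\le1/4$, define a probability $\nu$ on $E$ by giving mass $\varepsilon/|E|$ to every edge and an additional mass $(1-\varepsilon)/3$ to each tight edge. Let $\mu$ be the product of the two marginals of $\nu$. For a nonempty proper subset $U\subset C$, connectedness gives
$$\mu_S(\Gamma(U))-\mu_C(U)=\nu\bigl(U^c\times\Gamma(U)\bigr)>0 .$$
The same holds for servers, so $\mu$ satisfies (NCond).

The mean weight of an arriving pair is the $\nu$-mean edge weight, which is at least $-4\varepsilon$. A tight match removes weight zero, and a wasteful match removes weight at most $-1$. The buffer has total weight at most $2Q_n$. If $H_n$ counts wasteful matches up to time $n$, the strong law gives
$$\liminf_n\frac{2Q_n}n\ge\liminf_n\frac{H_n}n-4\varepsilon\quad\text{a.s.} \tag{10}$$

It therefore suffices to establish the following property.

**(W)** There are $\ell\ge1$ and $\gamma>0$, independent of $\varepsilon$, such that from every state a wasteful match occurs within $\ell$ steps with probability at least $\gamma$.

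Indeed, the strong law for bounded martingale differences then gives $\liminf H_n/n\ge\gamma/\ell$. By (10), $Q_n$ grows linearly once $\varepsilon<\gamma/(4\ell)$.

**Proof of (W).** For a monotone rule violating (2), the function $\psi(k,\cdot)$ is nonincreasing. So there are $K\ge1$ and $\beta>0$ with $\psi(K,m)\ge\beta$ for all $m\ge1$. For LIFO put $K=\beta=1$.

The adjacent classes $v_3$ and $v_4$ are not both present. Reversing the path and exchanging the sides if necessary, suppose $v_4$ is absent. Let the next arrivals be $K$ copies of $(v_3,v_6)$, followed by $(v_1,v_2)$. Each $v_i$ has marginal probability at least $1/4$, so this sequence has probability at least $16^{-(K+1)}$.

The only tight partner of $v_3$ is $v_4$, which remains absent. Unless a wasteful match has already occurred, all $K$ new customers are therefore waiting when the server $v_2$ arrives. This server must take a waiting customer, and the match is wasteful unless that customer has class $v_1$.

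Under LIFO it takes a customer of class $v_3$. Under the monotone rule, if $m\ge1$ customers of class $v_1$ are waiting, it chooses that class with probability at most
$$\psi(m,K)=1-\psi(K,m)\le1-\beta .$$
If none is waiting, it cannot choose that class. Thus (W) holds with $\ell=K+1$ and $\gamma=\beta\,16^{-(K+1)}$. ∎

## 6. Proof of Theorem D

In the model of [5], $G$ is a finite connected non-bipartite graph on $d$ vertices. One item arrives per step, with a class drawn from a law $\mu$ of full support. It leaves with a compatible waiting item if there is one, and waits otherwise. The Poisson model of [9] is this chain run at a constant rate.

Now $X_t$ and $Q_t$ count all waiting items, and fairness concerns the choices of all arriving items. Let $\mathcal U$ be the family of nonempty independent sets. Put
$$p_U=\mu(U),\qquad q_U=\mu(\Gamma(U)),\qquad \lambda=\min_v\mu(v).$$
Condition (NCond) becomes $p_U<q_U$ for all $U\in\mathcal U$. Define $\delta$ and $\rho$ as before.

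**Theorems A and B.** Read $C$ as the vertex set, $\mu_C$ as $\mu$, and both $c_t$ and $s_t$ as the class of the arriving item. The present classes form an independent set, so (F1) holds. Facts (F2) and (F3) hold for $U\in\mathcal U$ by the same counting. The empty state is reached by repeatedly sending a neighbour of a present class, which replaces Lemma 3. Lemmas 1 and 2 and Sections 3 and 4 then apply unchanged.

**Instability.** Suppose $G$ is not complete multipartite. A *paw* is a triangle with a pendant edge. Olariu [15] proved that a connected graph with no induced paw is triangle-free or complete multipartite. A shortest odd cycle is always induced, and an induced cycle of length at least seven contains an induced six-vertex path. So $G$ contains one of the following induced subgraphs, each traced by a walk $v_1\dots v_6$:

- a paw, with pendant vertex $v_1=v_6$ and triangle formed by $v_2=v_5$, $v_3$ and $v_4$;
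- a five-cycle, with $v_1=v_6$;
- a path on six vertices.

In each case the weights (9) are well defined. Give all other vertices weight $-2$. The tight edges $v_1v_2,v_3v_4,v_5v_6$ again have weight zero, and all other edges have weight in $[-4,-1]$.

Define $\nu$ as in §5.2, counting a repeated tight edge twice, and put
$$\mu(v)=\tfrac12\sum_{e\ni v}\nu(e).$$
For $U\in\mathcal U$, every edge meeting $U$ has its other end in $\Gamma(U)$. Hence $\mu(U)\le\mu(\Gamma(U))$. Equality would make $U\cup\Gamma(U)$ a union of bipartite components of $G$, which is impossible. So (NCond) holds. The mean arrival weight is at least $-2\varepsilon$, so (10) holds too. Each $v_i$ has probability at least $1/8$.

Take any priority policy in which every class ranks the classes of weight $1$ last. There are three cases.

- If $v_3$ is present, an arrival of $v_2$ causes a wasteful match.
- If $v_4$ is present, an arrival of $v_5$ causes a wasteful match.
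- If neither is present, an arrival of $v_3$ either causes a wasteful match or leads to the first case.

Thus (W) holds with $\ell=2$ and $\gamma=1/64$. For small $\varepsilon$ the buffer grows linearly, so the policy is not maximal.

Conversely, all policies are maximal on non-bipartite complete multipartite graphs [5]. This proves the conjecture of [9]. ∎
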